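# AMENABILITY FOR INTERACTION GROUPS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exel's faithfulness theorems for the crossed product of an interaction group $(A,G,V)$ assume that $G$ is amenable. We introduce a notion of amenability for $V$ and prove the theorems under this weaker hypothesis. For commutative $A$ the new hypothesis is sharp: it is equivalent to nuclearity of $A\rtimes_VG$ for every group $G$, and to faithfulness of the concrete model for every exact group $G$. We also show that all three of Exel's theorems fail over every non-amenable group, which settles a question left open in his paper.

## 1. Introduction

In [E2] Exel associated a crossed product $A\rtimes_VG$ to an interaction group, that is, to a partial representation $V$ of a group $G$ by suitable positive operators on a C\*-algebra $A$. This algebra is defined by generators and rather involved relations, and three theorems make it concrete.

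* By [E2: 10.9], a non-degenerate strongly covariant representation in an algebra $B$ becomes faithful when amplified to $B\otimes C^*(G)$.
* By [E2: 10.10], the regular representation is faithful.
* By [E2: 11.7], a faithful invariant state with GNS space $H$ realizes $A\rtimes_VG$ on $H\otimes\ell^2(G)$.

All three require $G$ to be amenable. The discussion following [E2: 10.9] suggests that the first should hold for every group, with the maximal tensor product, and leaves this open.

For actions by automorphisms it has been known since [AD] that what matters is amenability of the action. To find its counterpart, observe that $V_g$ takes values in the range of the conditional expectation $E_g=V_gV_{g^{-1}}$. We call $V$ *amenable* if there are finitely supported functions $\xi_i$ from $G$ to the positive part of the center of $A^{**}$, with $\sum_h\xi_i(h)^2\le1$, such that
$$\sum_{h\in G}E_g\big(\xi_i(gh)\big)\,V_g\big(\xi_i(h)\big)\longrightarrow1$$
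in norm for every $g$. Theorems (4.1) and (5.3) prove the three results above under this hypothesis. In the third, the state need only be invariant under the $E_g$.

Our main result, Theorem (8.3), shows that this is the right condition when $A$ is commutative. In that case $A\rtimes_VG$ has a canonical spatial model, which needs no state, and
$$V\text{ is amenable}\iff A\rtimes_VG\text{ is nuclear}\iff G\text{ is exact and the model is faithful}.$$
We assume nothing about the index of the $E_g$, and $V$ need not come from a semigroup.

There are two obstacles. First, words in the generators cannot be shortened, so even the unit fiber of the grading is not visibly nuclear. A Hilbert–Schmidt estimate shows that it is an inductive limit of type I algebras. Second, we need a representation in which $A^{**}$ is maximal abelian. We build one on half-densities, and the delicate point is that it annihilates the redundancies.

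As a hypothesis on the group alone, amenability cannot be weakened at all. For every non-amenable $G$, Theorem (9.2) gives a single commutative interaction group, with a faithful invariant state, for which all three theorems fail, even with the maximal tensor product.

The closest earlier work is the following. For certain interaction groups coming from semigroups, the crossed product was identified with a groupoid algebra by Exel and Renault [ER] and with a covariance algebra by Sehnem [S]. A Fell bundle has a nuclear cross-sectional algebra precisely when it has a nuclear unit fiber and the approximation property of [E1]; see [ABF]. Our task is to decide these two conditions in terms of $V$. The idea of deducing amenability from faithfulness by means of the standard form is due to Matsumura [M], who treated actions of exact groups on commutative algebras. It was developed in [BEW], and extended to partial actions in [BFS] and to étale groupoids in [K]. For Fell bundles the corresponding question is left open in [BFS], even when the unit fiber is commutative.

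One question remains. We do not know whether faithfulness of the spatial model forces $G$ to be exact. For ordinary actions this is the weak containment problem, which to our knowledge is open, although the case $A=\ell^\infty(G)$ was recently settled in [FLZ].

Section (2) collects what we use from [E2]. Amenability is introduced in section (3) and applied to arbitrary $A$ in sections (4) and (5). Sections (6) and (7) remove the two obstacles, section (8) proves the main theorem, and section (9) contains the example.

## 2. Interaction groups and their Fell bundles

All groups are discrete. We fix an *interaction group* $(A,G,V)$. Thus $A$ is a unital C\*-algebra and the $V_g$ are unital positive maps on $A$, with $V_1=\mathrm{id}$ and
$$V_gV_hV_{h^{-1}}=V_{gh}V_{h^{-1}},\qquad V_{g^{-1}}V_gV_h=V_{g^{-1}}V_{gh}.$$
Writing $R_g=V_g(A)$, one also requires that $V_g(ab)=V_g(a)V_g(b)$ when $a$ or $b$ lies in $R_{g^{-1}}$.

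By [E2: §§2–3], $V_g$ is completely positive and maps $R_{g^{-1}}$ isomorphically onto $R_g$. The $E_g$ are commuting conditional expectations onto the $R_g$, and
$$V_gE_h=E_{gh}V_g,\qquad V_gV_h=E_gV_{gh}.\tag{2.1}$$
We keep the standing hypothesis of [E2] that each $E_g$ is faithful. For finite $X\subseteq G$ we put $E_X=\prod_{g\in X}E_g$ and $R_X=E_X(A)$.

A *covariant representation* $(\pi,v)$ consists of a unital \*-homomorphism $\pi$ of $A$ and a \*-partial representation $v$ of $G$ such that $v_g\pi(a)v_g^*=\pi(V_g(a))e_g$, where $e_g=v_gv_g^*$. We put $e_X=\prod_{g\in X}e_g$. By [E2: 4.3] and its proof,
$$e_g\pi(a)e_g=\pi(E_g(a))e_g,\qquad v_g\pi(r)=\pi(V_g(r))v_g\qquad(a\in A,\ r\in R_{g^{-1}}).\tag{2.2}$$

A *monomial* is an expression $w=a_0s_{g_1}a_1\cdots s_{g_n}a_n$ with $a_j\in A$. It can be evaluated in any covariant representation. Its *degree* is $g_1\cdots g_n$, and its *support* is
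$$\operatorname{supp}w=\{1,\ g_n^{-1},\ (g_{n-1}g_n)^{-1},\dots,(g_1\cdots g_n)^{-1}\}.$$
It acts on $A$ by $w\cdot b=a_0V_{g_1}(a_1\cdots V_{g_n}(a_nb)\cdots)$. Among monomials of degree 1, adjoints have the same support, and the support of a product is the union of the supports. For these monomials one also has [E2: 2.7, 2.10–2.12]
$$V_{g_1}\cdots V_{g_n}=E_{\operatorname{supp}w},\qquad v_{g_1}\cdots v_{g_n}=e_{\operatorname{supp}w}.\tag{2.3}$$

For finite $X\ni1$, let $\widehat Z^X$ be the closed span of the degree 1 monomials supported in $X$, taken in the universal C\*-algebra for covariant representations. An *$X$-redundancy* is an element $k\in\widehat Z^X$ with $kAe_X=0$. This restates [E2: 6.1], and by [E2: 4.9] the $X$-redundancies form a closed two-sided ideal of $\widehat Z^X$.

The crossed product $A\rtimes_VG$ is the quotient of the universal algebra by the ideal generated by all redundancies. Covariant representations annihilating the redundancies are called *strongly covariant*, and we identify them with their integrated forms $\rho=\pi\times v$.

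Let $Z^X\subseteq A\rtimes_VG$ be the image of $\widehat Z^X$, and let $C_g$ be the closed span of the monomials of degree $g$. The $C_g$ form a Fell bundle $\mathcal C$ [E2: 7.2]. Redundancies have degree 1, so the canonical covariant representation in the full cross-sectional algebra $C^*(\mathcal C)$ is strongly covariant. Hence $A\rtimes_VG=C^*(\mathcal C)$. We denote the quotient map onto the reduced cross-sectional algebra by
$$\Lambda:A\rtimes_VG\to C_r^*(\mathcal C).$$

A strongly covariant representation $\rho$ in a C\*-algebra $B$ gives two more. They are defined on $c\in C_g$ by
$$(\rho\otimes\lambda)(c)=\rho(c)\otimes\lambda_g\in B\otimes_{\min}C^*_r(G),\qquad(\rho\otimes u)(c)=\rho(c)\otimes u_g\in B\otimes_{\max}C^*(G).$$
The second is the *amplification* of $\rho$.

**2.4. Definition.** A strongly covariant representation is *admissible* if, for every finite $X$, $\pi(a)e_X=0$ implies $a=0$. We say that $V$ has *faithful amplifications* if $\rho\otimes u$ is injective for every admissible $\rho$.

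These are the hypothesis on the representation and the conclusion of [E2: 10.9].

Let $H_X$ be the Hilbert $R_X$-module obtained by completing $A$ under $\langle a,b\rangle=E_X(a^*b)$. In [E2: §9] a Fell bundle $\mathcal B$ is constructed whose fiber $B_g$ is an inductive limit of spaces $\mathcal L_g(H_X)$ of operators from $H_X$ to $H_{gX}$. Here $\mathcal L_1(H_X)$ is the algebra of adjointable operators. The *regular representation* $A\rtimes_VG\to C^*(\mathcal B)$ sends a monomial $w$ to the operator $b\mapsto w\cdot b$.

We shall use the following known facts, which hold for every $G$.

**2.5. Proposition.**

(i) *The regular representation is admissible, and it embeds $Z^X$ in $\mathcal L_1(H_X)$* [E2: 9.7, 9.8, 10.2, 10.7].

(ii) *Admissible representations are injective on $C_1$* [E2: 10.6].

(iii) *Every $\rho\otimes\lambda$ factors through $\Lambda$. If $\rho$ is injective on $C_1$, then $\rho\otimes\lambda$ and $\Lambda$ have the same kernel* [E3: 18.4].

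## 3. Amenable interaction groups

We extend $V_g$ and $E_g$, as well as all Hilbert space representations of $A$, normally to $A^{**}$. The algebraic identities above persist by separate weak\* continuity. For a finitely supported function $\xi:G\to Z(A^{**})_+$ with $\sum_h\xi(h)^2\le1$, put
$$\kappa_\xi(g)=\sum_hE_g(\xi(gh))\,V_g(\xi(h)).$$
A conditional expectation maps the relative commutant of its range into the center of its range, and $V_g=V_gE_{g^{-1}}$. So all factors in this sum lie in $Z(R_g^{**})_+$. The Schwarz inequality gives $0\le\kappa_\xi(g)\le1$.

**3.1. Definition.** $V$ is *amenable* if there is a net $(\xi_i)$ of such functions with $\|1-\kappa_{\xi_i}(g)\|\to0$ for every $g\in G$.

If $G$ is amenable, scalar functions will do. If $V$ is an action, this is equivalent to amenability in the sense of [AD], by [BEW: §§2 and 6]. If $V$ is arbitrary and $\beta$ is an amenable action of $G$ on a unital commutative algebra $D$, then $V\otimes\beta$ is an amenable interaction group on $A\otimes D$. So there are irreversible examples over every nontrivial exact group, including the free groups.

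Given a covariant representation on $H$, define a contraction
$$W_\xi:H\to H\otimes\ell^2(G),\qquad W_\xi\eta=\sum_h\pi(\xi(h))\eta\otimes\delta_h.$$

**3.2. Lemma.** *If $\kappa_\xi(g)\ge1-\varepsilon$, then $\|W_\xi v_g-(v_g\otimes\lambda_g)W_\xi\|\le3\sqrt{2\varepsilon}$.*

*Proof.* We suppress $\pi$. Put $x_h=E_g(\xi(gh))$ and $y_h=V_g(\xi(h))$. These commute, $\sum x_h^2$ and $\sum y_h^2$ are at most 1, and $\sum x_hy_h\ge1-\varepsilon$. Therefore
$$\sum(x_h-y_h)^2\le2\varepsilon,\qquad\sum x_h^2\ge1-2\varepsilon,\qquad\sum y_h^2\ge1-2\varepsilon.$$
Let $b_h=\xi(gh)-x_h$ and $c_h=\xi(h)-E_{g^{-1}}(\xi(h))$. By (2.2), the operator to be estimated is the column with entries
$$\xi(gh)v_g-v_g\xi(h)=b_hv_g+(x_h-y_h)v_g-v_gc_h.$$
We show that each of the three resulting columns has squared norm at most $2\varepsilon$. This is clear for the second. For the first, $v_g^*b_h^2v_g=v_g^*E_g(b_h^2)v_g$ and
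$$\sum E_g(b_h^2)=\sum\big(E_g(\xi(gh)^2)-x_h^2\big)\le2\varepsilon.$$

Let $T=(v_gc_h)_h$ be the third column. Then $TT^*$ is the matrix $[V_g(c_hc_k)e_g]_{h,k}$. The $c_h$ are self-adjoint and commute with $R_{g^{-1}}^{**}$, so $[V_g(c_hc_k)]$ is a positive matrix over the commutative algebra $Z(R_g^{**})$. Its norm is thus at most the norm of its trace, and
$$\sum V_g(c_h^2)=\sum\big(V_g(\xi(h)^2)-y_h^2\big)\le2\varepsilon.\qquad\square$$

**3.3. Proposition.** *Let $(\xi_i)$ be as in (3.1), and let $\rho$ be a strongly covariant representation on a Hilbert space. Then*
$$\rho(x)=\lim_iW_{\xi_i}^*\,(\rho\otimes\lambda)(x)\,W_{\xi_i}$$
*in norm, for every $x\in A\rtimes_VG$.*

*Proof.* The elements $x$ with $\|W_{\xi_i}\rho(x)-(\rho\otimes\lambda)(x)W_{\xi_i}\|\to0$ form a closed subalgebra. It contains $A$ because the $\xi_i(h)$ are central, and it contains every $s_g$ by (3.2). So it is all of $A\rtimes_VG$. Finally, $W_{\xi_i}^*W_{\xi_i}=\pi(\kappa_{\xi_i}(1))\to1$. $\square$

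## 4. Faithful representations

We can now extend [E2: 10.9 and 10.10].

**4.1. Theorem.** *If $V$ is amenable, then $\Lambda$ is injective. Whenever $\Lambda$ is injective:*

(i) *$\rho\otimes\lambda$ and $\rho\otimes u$ are injective for every admissible $\rho$;*

(ii) *the regular representation is injective.*

*Proof.* Apply (3.3) to a faithful representation $\rho$. By (2.5.iii),
$$\|x\|\le\|(\rho\otimes\lambda)(x)\|\le\|\Lambda(x)\|.$$
Point (i) follows from (2.5.ii–iii), since $\rho\otimes\lambda$ factors through $\rho\otimes u$. If $\rho$ is the regular representation, then $\rho\otimes\lambda$ is $\rho$ followed by the homomorphism of $C^*(\mathcal B)$ given by $b\mapsto b\otimes\lambda_g$ on $B_g$. So (ii) follows from (i). $\square$

For exact groups we can also give a necessary and sufficient condition, valid for every $A$. The rest of this section adapts the argument given for actions in [BEW: §4]. Let $\tau$ denote left translation on $\ell^\infty(G)$.

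**4.2. Definition.** A *mean* for a covariant representation $(\pi,v)$ on a Hilbert space is a unital positive map $m:\ell^\infty(G)\to\pi(A)'$ such that $v_gm(f)=m(\tau_gf)v_g$ for all $f$ and $g$.

**4.3. Proposition.** *If $V$ has faithful amplifications, then every strongly covariant representation $\rho$ on a Hilbert space $H$ has a mean.*

*Proof.* Take an admissible representation $\rho_0$ on a space $H_0$. Then $\rho_0\otimes\lambda$ is admissible, so its amplification embeds $A\rtimes_VG$ in
$$N=B\big(H_0\otimes\ell^2(G)\big)\otimes_{\max}C^*(G).$$
For $f\in\ell^\infty(G)$, the element $\iota(f)=(1\otimes f)\otimes1$ commutes with $A$, and $s_g\iota(f)=\iota(\tau_gf)s_g$. By Arveson's theorem, $\rho$ extends to a unital completely positive map $\Psi:N\to B(H)$. Its multiplicative domain contains $A\rtimes_VG$, so $\Psi\circ\iota$ is a mean. $\square$

Recall from [BO: §5.1] that $G$ is exact, that is, $C_r^*(G)$ is exact, if and only if there is a net of finitely supported functions $\zeta_i:G\to\ell^\infty(G)_+$ with
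$$\sum_h\zeta_i(h)=1,\qquad\Big\|\sum_h|\zeta_i(gh)-\tau_g\zeta_i(h)|\Big\|\to0\quad(g\in G).\tag{4.4}$$

**4.5. Theorem.** *For exact $G$ the following are equivalent:*

(i) *$\Lambda$ is injective;*

(ii) *$V$ has faithful amplifications;*

(iii) *every strongly covariant representation on a Hilbert space has a mean.*

*Proof.* Only (iii)$\Rightarrow$(i) remains. Let $\rho$ be faithful on $H$, with mean $m$. Then $\rho(c)m(f)=m(\tau_gf)\rho(c)$ for $c\in C_g$. Let $\sigma$ be the Stinespring representation of $m$ on $H'=\ell^\infty(G)\otimes_mH$, and set
$$\rho'(c)(f\otimes\eta)=\tau_gf\otimes\rho(c)\eta\qquad(c\in C_g).$$
This operator has norm at most $\|c\|$, because $\rho(c^*c)$ commutes with the range of $m$ and
$$\Big\|\rho'(c)\sum_jf_j\otimes\eta_j\Big\|^2=\sum_{j,k}\big\langle\rho(c^*c)\,m(\bar f_kf_j)\eta_j,\eta_k\big\rangle.$$
Thus $\rho'$ is a representation of $\mathcal C$. It contains $\rho$ on $1\otimes H$, and $\rho'(c)\sigma(f)=\sigma(\tau_gf)\rho'(c)$.

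Consider the isometries $W_i\eta=\sum_h\sigma(\zeta_i(h))^{1/2}\eta\otimes\delta_h$ on $H'$. By (4.4) and the inequality $(\sqrt a-\sqrt b)^2\le|a-b|$, they asymptotically intertwine $\rho'$ and $\rho'\otimes\lambda$ in norm. Hence $\|x\|=\|\rho'(x)\|\le\|\Lambda(x)\|$. $\square$

## 5. Gibbs states and invariant states

**5.1. Definition.** For finite $X\subseteq G$, a positive functional $\mu$ on $A$ is *$X$-Gibbs* if $\mu\circ E_g=\mu$ for all $g\in X$. A state is a *Gibbs state* if this holds for all $g\in G$.

Invariant states are Gibbs states. Unlike invariant states, Gibbs states always exist: take a cluster point of the net $(\psi\circ E_X)_X$, for any state $\psi$.

Fix a Gibbs state $\varphi$ and put $\varphi_h=\varphi\circ V_{h^{-1}}$. By (2.1) we have $\varphi_{gh}\circ V_g=\varphi_h$, so each $\varphi_h$ is again a Gibbs state. Let $(\pi_h,K_h,\Omega_h)$ be its GNS triple, and let $\pi=\bigoplus_h\pi_h$.

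**5.2. Proposition.** *The formula $v_g\pi(a)\Omega_h=\pi(V_g(a))\Omega_{gh}$ defines a strongly covariant representation $\rho_\varphi$ on $\bigoplus_hK_h$. It has the same kernel as $\rho_\varphi\otimes\lambda$.*

*Proof.* The operator $v_g$ is a well defined contraction, since $\varphi_{gh}(V_g(a)^*V_g(a))\le\varphi_h(a^*a)$. Its adjoint is $v_{g^{-1}}$, since
$$\varphi_{gh}\big(b^*V_g(a)\big)=\varphi_{gh}\big(E_g(b^*)V_g(a)\big)=\varphi_{gh}\big(V_g(V_{g^{-1}}(b)^*a)\big)=\varphi_h\big(V_{g^{-1}}(b)^*a\big).$$
A monomial $w$ of degree $g$ sends $\pi(b)\Omega_h$ to $\pi(w\cdot b)\Omega_{gh}$. This gives the partial group law and covariance. As $e_X\Omega_h=\Omega_h$, an $X$-redundancy annihilates every $\pi(b)\Omega_h$.

Finally, the unitary given by $\eta\otimes\delta_k\mapsto\eta\otimes\delta_{hk}$ for $\eta\in K_h$ intertwines $\rho_\varphi\otimes1$ and $\rho_\varphi\otimes\lambda$. $\square$

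**5.3. Theorem.** *Let $V$ be amenable and let $\varphi$ be a Gibbs state. Suppose that for each $a\ne0$ there is $h$ with $\varphi_h(a^*a)>0$, as happens when $\varphi$ is faithful. Then $\rho_\varphi$ is an isomorphism of $A\rtimes_VG$ onto the C\*-algebra generated by $\pi(A)$ and $v(G)$.*

*Proof.* Since $\|\pi(a)e_X\Omega_h\|^2=\varphi_h(a^*a)$, the representation $\rho_\varphi$ is admissible. Apply (4.1) and (5.2). $\square$

If $\varphi$ is invariant, then $\bigoplus_hK_h=K_1\otimes\ell^2(G)$, and this is the model of [E2: 11.7]. The next result shows that giving up invariance is unavoidable if one wants to go beyond amenable groups.

**5.4. Proposition.**

(i) *If $V$ has an invariant state and faithful amplifications, then $G$ is amenable.*

(ii) *If $C_r^*(\mathcal C)$ is nuclear, then $G$ is exact.*

*Proof.* (i) By [E2: 11.3 and 11.4], the GNS space of an invariant state carries a strongly covariant representation in which every $v_g$ fixes the cyclic vector $\Omega$. Let $m$ be a mean for it, given by (4.3). Then $f\mapsto\langle m(f)\Omega,\Omega\rangle$ is an invariant mean on $G$.

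(ii) By (5.2), $\rho_\varphi$ factors through $C^*_r(\mathcal C)$. On the closed span of the $\Omega_h$, the $v_g$ act as the left regular representation. So $C_r^*(G)$ is a quotient of a subalgebra of a nuclear algebra. It is therefore exact, by Kirchberg's theorem that exactness passes to quotients [BO: §9.4]. $\square$

## 6. The unit fiber

Throughout sections (6), (7) and (8) we assume that $A$ is commutative. We identify positive functionals with Radon measures.

**6.1. Theorem.** *Each $Z^X$ is of type I. Consequently $C_1$ is nuclear.*

*Proof.* For $1\in Y\subseteq X$, let $I_Y$ be the closed span of the degree 1 monomials with support exactly $Y$. This is a C\*-algebra, and $I_YI_{Y'}\subseteq I_{Y\cup Y'}$. List these sets as $Y_1,\dots,Y_N$ in order of non-increasing cardinality. Then
$$J_n=\overline{I_{Y_1}+\dots+I_{Y_n}}$$
is an ideal of $Z^X=J_N$, and $J_n/J_{n-1}$ is a quotient of $I_{Y_n}$. So it is enough to show that every irreducible representation of $I_Y$ is by compact operators.

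For a character $y$ of $R_Y$, put $\mu_y=y\circ E_Y$. Localizing $H_Y$ at $y$ gives a representation $\sigma_y$ of $I_Y$ on $L^2(\mu_y)$, with $\sigma_y(w)b=w\cdot b$. By (2.5.i) the $\sigma_y$ are jointly faithful.

Let $w=a_0s_{g_1}\cdots s_{g_n}a_n$ have degree 1 and support $Y$, and put $M=\prod_j\|a_j\|$. Positivity of the $V_g$ and (2.3) give
$$|w\cdot b|\le M\,V_{g_1}\cdots V_{g_n}(|b|)=M\,E_Y(|b|).$$
Each $r\in R_Y$ equals $y(r)$ on the support of $\mu_y$, since $\mu_y(|r-y(r)|^2)=0$. So for $z$ in this support,
$$|(w\cdot b)(z)|\le M\mu_y(|b|)\le M\|b\|_{L^2(\mu_y)}.$$
If $b_1,\dots,b_k\in A$ are orthonormal in $L^2(\mu_y)$, Bessel's inequality gives $\sum_j|(w\cdot b_j)(z)|^2\le M^2$. Integrating over $z$, and using the density of $A$, we find that $\sigma_y(w)$ has Hilbert–Schmidt norm at most $M$.

Thus each $\sigma_y$ is a representation by compact operators, so its essential part is a direct sum of irreducible representations. The irreducible representations obtained in this way are jointly faithful, hence dense in the spectrum of $I_Y$. The function $\sigma\mapsto\operatorname{Tr}\sigma(w^*w)$ is lower semicontinuous on the spectrum [D: 3.5.9], so it is bounded by $M^2$ everywhere. Hence $\sigma(I_Y)$ consists of compact operators for every irreducible $\sigma$.

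The last assertion holds because $C_1$ is the inductive limit of the $Z^X$. $\square$

## 7. The standard covariant representation

For a unital commutative C\*-algebra $D$, let $\mathfrak H(D)$ be the Hilbert space of half-densities. Its vectors have the form $f\sqrt\mu$, with $\mu\in D^*_+$ and $f\in L^2(\mu)$. One identifies $f\sqrt{k\mu}$ with $(f\sqrt k)\sqrt\mu$ for $k\in L^1(\mu)_+$, and each map $f\mapsto f\sqrt\mu$ is a linear isometry. This is the standard form of $D^{**}$ [H], so $D^{**}$ acts faithfully on it and $D'=D^{**}$.

Let $\mathfrak H_X\subseteq\mathfrak H(A)$ consist of the vectors $f\sqrt\mu$ with $\mu$ an $X$-Gibbs measure. A norm convergent sum of $X$-Gibbs measures is $X$-Gibbs, so $\mathfrak H_X$ is a closed subspace. It is invariant under $A$, so its projection $p_X$ lies in $A^{**}$. We write $p_g$ for $p_{\{g\}}$.

Note that $\nu\ll\mu$ implies $\nu\circ E_X\ll\mu\circ E_X$, because $\nu$ is the norm limit of the measures $\nu\wedge n\mu$.

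**7.1. Lemma.** $p_X=\prod_{g\in X}p_g$.

*Proof.* Suppose that $\nu\ll\mu$ and $\nu\ll\mu'$, where $\mu$ is $\{g\}$-Gibbs and $\mu'$ is $X$-Gibbs. Write $\nu=k\mu$. The map $E_g$ extends to a conditional expectation on $L^1(\mu)$, and $\nu\circ E_g=E_g(k)\mu$. Since $k$ vanishes almost everywhere on $\{E_g(k)=0\}$, we get
$$\nu\ll\nu\circ E_g\ll\mu'\circ E_g.$$
The last measure is $(X\cup\{g\})$-Gibbs. Hence $p_Xp_g\le p_{X\cup\{g\}}$, and the reverse inequality is obvious. $\square$

Define isometries and unitaries by
$$J_g:\mathfrak H(R_g)\to\mathfrak H(A),\qquad f\sqrt\nu\mapsto f\sqrt{\nu\circ E_g},$$
$$U_g:\mathfrak H(R_{g^{-1}})\to\mathfrak H(R_g),\qquad r\sqrt\nu\mapsto V_g(r)\sqrt{\nu\circ V_{g^{-1}}}.$$
The first is well defined because $(k\nu)\circ E_g=k(\nu\circ E_g)$ for $k\in L^1(\nu)_+$. The second is induced by an isomorphism. If $\mu$ is $\{g\}$-Gibbs, then $J_g^*(a\sqrt\mu)=E_g(a)\sqrt{\mu|_{R_g}}$.

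Put $v_g=J_gU_gJ_{g^{-1}}^*$. Then $v_1=1$, $v_g^*=v_{g^{-1}}$, and
$$v_g=v_gp_{g^{-1}},\qquad v_g(a\sqrt\mu)=V_g(a)\sqrt{\mu\circ V_{g^{-1}}}\quad\text{for $\{g^{-1}\}$-Gibbs }\mu.\tag{7.2}$$
Let $\pi$ be the multiplication representation of $A$, and write $\rho(w)$ for the value of a monomial at $(\pi,v)$.

**7.3. Proposition.**

(i) *$v_gp_h=p_{gh}v_g$ for all $g$ and $h$.*

(ii) *If $w$ has degree $d$ and support $Y$, then $\rho(w)=\rho(w)p_Y$, and for $Y$-Gibbs $\mu$,*
$$\rho(w)(b\sqrt\mu)=(w\cdot b)\sqrt{\mu\circ V_{d^{-1}}}.$$

(iii) *$(\pi,v)$ is a covariant representation.*

*Proof.* If $\mu$ is $\{h\}$-Gibbs, then $\mu\circ V_{g^{-1}}$ is $\{gh\}$-Gibbs by (2.1). So (7.1) and (7.2) give $v_gp_h=p_{gh}v_gp_h$. Replacing $(g,h)$ by $(g^{-1},gh)$ and taking adjoints gives $p_{gh}v_g=p_{gh}v_gp_h$. This proves (i).

For (ii), argue by induction on the length. Write $w=as_gw'$, with $w'$ of degree $d'$. Then $Y=\operatorname{supp}w'\cup\{d^{-1}\}$, and $p_{g^{-1}}\rho(w')=\rho(w')p_{d^{-1}}$ by (i). This gives the first assertion. If $\mu$ is $Y$-Gibbs, then (2.1) shows that $\mu\circ V_{d'^{-1}}$ is $\{g^{-1}\}$-Gibbs and that $\mu\circ V_{d'^{-1}}V_{g^{-1}}=\mu\circ V_{d^{-1}}$. The formula now follows from (7.2).

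By (ii), $\rho(w)$ depends only on the degree of $w$, its support, and its action on $A$. These data agree for $s_gs_hs_{h^{-1}}$ and $s_{gh}s_{h^{-1}}$. They also agree for $s_gas_{g^{-1}}$ and $V_g(a)s_gs_{g^{-1}}$. This proves (iii). $\square$

We call $(\pi,v)$ the *standard representation*. An $X$-redundancy obviously vanishes on $\mathfrak H_X$. The next lemma lets us reach the rest of $\mathfrak H(A)$ by approximation.

**7.4. Lemma.** *Let $\mu_i\to\mu$ be a weak\* convergent net of probability measures, with $p_g\sqrt\mu=0$. Then $\|e_g(b\sqrt{\mu_i})\|\to0$ for every $b\in A$.*

*Proof.* Assume $\|b\|\le1$. Put $\eta_i=e_g(b\sqrt{\mu_i})$ and $\nu_i(a)=\langle a\eta_i,\eta_i\rangle$. We must show that every weak\* cluster point $\nu$ of $(\nu_i)$ is zero.

By (2.2) the $\nu_i$ are $\{g\}$-Gibbs. Hence so is $\nu$, and therefore $\nu\perp\mu$. For $f\in A$ with $0\le f\le1$,
$$\nu_i(1)=\langle fb\sqrt{\mu_i},\eta_i\rangle+\langle b\sqrt{\mu_i},(1-f)\eta_i\rangle\le\mu_i(f^2)^{1/2}+\nu_i\big((1-f)^2\big)^{1/2}.$$
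So $\nu(1)\le\mu(f^2)^{1/2}+\nu((1-f)^2)^{1/2}$. As $\nu\perp\mu$, the right side can be made arbitrarily small. $\square$

**7.5. Theorem.** *The standard representation is admissible.*

*Proof.* If $a\neq0$, then $E_X(a^*a)\ne0$, so $\mu(a^*a)>0$ for some $X$-Gibbs $\mu$. Since $e_X\sqrt\mu=\sqrt\mu$, we get $\pi(a)e_X\ne0$. In particular $A$ acts faithfully on $\mathfrak H_X$.

It remains to prove that $\rho$ annihilates the $X$-redundancies. The projections
$$q_Y=p_Y\prod_{t\in X\setminus Y}(1-p_t),\qquad1\in Y\subseteq X,$$
add up to 1, and they commute with $A$ and with every $e_g$. The range of $q_Y$ is the closed span of the vectors $a\,q_Y\sqrt{\mu_0}$, with $\mu_0$ a $Y$-Gibbs measure. Write $q_Y\sqrt{\mu_0}=\sqrt\mu$. This vector is fixed by $e_Y$, so (2.2) gives
$$\mu\text{ is $Y$-Gibbs},\qquad p_t\sqrt\mu=0\quad(t\in X\setminus Y).\tag{$\dagger$}$$
If $k$ is an $X$-redundancy, so is $a^*k^*ka$. It therefore suffices to show that $\langle\rho(k)\sqrt\mu,\sqrt\mu\rangle=0$ for every $X$-redundancy $k$ and every probability measure $\mu$ satisfying $(\dagger)$.

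The probability measures $\nu$ with $\sqrt\nu\in\mathfrak H_X$ form a convex set. It contains all vector states of a faithful representation of $A$, so it is weak\* dense in the state space. It is also stable under $\nu\mapsto\nu\circ E_Y$. Hence there are $Y$-Gibbs probability measures $\mu_i\to\mu$ with $\sqrt{\mu_i}\in\mathfrak H_X$. As $\rho(k)\sqrt{\mu_i}=0$, we will be done once we prove that
$$\langle\rho(w)\sqrt{\mu_i},\sqrt{\mu_i}\rangle\to\langle\rho(w)\sqrt\mu,\sqrt\mu\rangle$$
for every monomial $w$ of degree 1 supported in $X$.

If $w$ is supported in $Y$, then by (7.3.ii) this says that $\mu_i(w\cdot1)\to\mu(w\cdot1)$, which is true.

Otherwise $\rho(w)\sqrt\mu=0$. Write $w=w's_gw''$, where $w''$ is the longest final segment of $w$ supported in $Y$. Let $d$ be the degree of $w''$, so that $d^{-1}\in Y$ and $t=(gd)^{-1}\in X\setminus Y$. Then
$$\rho(w'')\sqrt{\mu_i}=(w''\cdot1)\sqrt{\mu_i\circ V_{d^{-1}}},$$
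while
$$p_{g^{-1}}\sqrt{\mu\circ V_{d^{-1}}}=p_{g^{-1}}v_d\sqrt\mu=v_dp_t\sqrt\mu=0.$$
By (7.4), $e_{g^{-1}}\rho(w'')\sqrt{\mu_i}\to0$. Since $v_g=v_ge_{g^{-1}}$, we conclude that $\rho(w)\sqrt{\mu_i}\to0$. $\square$

By (2.5), the operators $\pi(a)\otimes1$ and $v_g\otimes\lambda_g$ on $\mathfrak H(A)\otimes\ell^2(G)$ generate a copy of $C_r^*(\mathcal C)$. This is the spatial model mentioned in the introduction.

## 8. Nuclearity and faithfulness

**8.1. Proposition.** *If $G$ is exact and the standard representation has a mean, then $V$ is amenable.*

*Proof.* The mean $m$ takes values in $\pi(A)'=A^{**}$. Given a finite set $F\subseteq G$ and $\varepsilon>0$, choose $\zeta$ in (4.4) for which the norm there is at most $\varepsilon$ for all $g\in F$. Put $\xi(h)=m(\zeta(h))^{1/2}$, so that $\sum\xi(h)^2=1$.

Fix $g\in F$ and put $\xi'(h)=m(\tau_g\zeta(h))^{1/2}$. Then $\sum\xi'(h)^2=1$, and functional calculus gives $v_g\xi(h)=\xi'(h)v_g$. Since $A^{**}$ is commutative,
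$$\sum_h\big(\xi(gh)-\xi'(h)\big)^2\le\sum_h\big|\xi(gh)^2-\xi'(h)^2\big|\le m\Big(\sum_h|\zeta(gh)-\tau_g\zeta(h)|\Big)\le\varepsilon.$$
So $\sum_h\xi(gh)\xi'(h)\ge1-\varepsilon$. By covariance and (2.2),
$$\kappa_\xi(g)e_g=\sum_he_g\,\xi(gh)\,v_g\,\xi(h)\,v_g^*=e_g\Big(\sum_h\xi(gh)\xi'(h)\Big)e_g\ge(1-\varepsilon)e_g.$$
Every normal state $\nu$ of $R_g^{**}$ is given by the vector $\sqrt{\nu\circ E_g}$, which lies in the range of $e_g$. Hence $\kappa_\xi(g)\ge1-\varepsilon$. $\square$

**8.2. Lemma.** *If $V$ is amenable, the functions in (3.1) may be chosen with values in $A$.*

*Proof.* Let $\Xi$ be the set of finitely supported functions $\xi:G\to A_+$ with $\sum\xi(h)^2\le1$. At a point $z$ of the spectrum of $A$,
$$\kappa_\xi(g)(z)=\sum_h\iint\xi(gh)(z')\,\xi(h)(z'')\;d(\delta_z\circ E_g)(z')\,d(\delta_z\circ V_g)(z'').$$
Given $\xi_1,\xi_2\in\Xi$ and $t\in[0,1]$, put $\xi=(t\xi_1^2+(1-t)\xi_2^2)^{1/2}\in\Xi$. The Cauchy–Schwarz inequality gives $\kappa_\xi\ge t\kappa_{\xi_1}+(1-t)\kappa_{\xi_2}$. So for finite $F\subseteq G$ the set
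$$\Gamma=\big\{(r_g)\in A_{sa}^F:\text{ for some }\xi\in\Xi,\ r_g\le\kappa_\xi(g)\text{ for all }g\in F\big\}$$
is convex.

Now let $\xi$ be one of the $A^{**}$-valued functions in (3.1). Apply Kaplansky's theorem to the finite column $(\xi(h))_h$ and take absolute values. This shows that $\xi$ is a $\sigma$-strong limit of elements of $\Xi$ supported in a fixed finite set. The maps $E_g$ and $V_g$ are $\sigma$-strongly continuous, so $(\kappa_\xi(g))_{g\in F}$ lies in the weak\* closure of $\Gamma$.

It follows that $(1,\dots,1)$ lies in the weak closure of $\Gamma$ in $A^F$. By convexity it lies in the norm closure, which proves the lemma. $\square$

Recall that $\mathcal C$ has the *approximation property* if there is a net of finitely supported functions $a_i:G\to C_1$, with $\sup_i\|\sum_ha_i(h)^*a_i(h)\|<\infty$, such that $\sum_ha_i(gh)^*c\,a_i(h)\to c$ for all $g$ and all $c\in C_g$.

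**8.3. Theorem.** *Let $(A,G,V)$ be an interaction group with $A$ commutative and $G$ arbitrary, and let $(\pi,v)$ be its standard representation. The following are equivalent:*

(i) *$V$ is amenable;*

(ii) *$\mathcal C$ has the approximation property;*

(iii) *$A\rtimes_VG$ is nuclear;*

(iv) *$C_r^*(\mathcal C)$ is nuclear;*

(v) *$G$ is exact, and $(\pi\otimes1,v\otimes\lambda)$ represents $A\rtimes_VG$ faithfully on $\mathfrak H(A)\otimes\ell^2(G)$;*

(vi) *$G$ is exact, and $V$ has faithful amplifications.*

*Proof.* (i)$\Rightarrow$(ii). Take $A$-valued functions $\xi_i$ from (8.2), and apply (3.3) to a faithful representation. For $c\in C_g$ it says that $\sum_h\xi_i(gh)\,c\,\xi_i(h)\to c$.

(ii)$\Rightarrow$(iii). A Fell bundle with the approximation property and a nuclear unit fiber has a nuclear full cross-sectional algebra [E3: 25.10]. The unit fiber is nuclear by (6.1).

(iii)$\Rightarrow$(iv). Nuclearity passes to quotients.

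(iv)$\Rightarrow$(v). The group is exact by (5.4.ii). If the reduced cross-sectional algebra of a Fell bundle is nuclear, it coincides with the full one [E3: 25.11]. So $\Lambda$ is injective, and (7.5) and (4.1) apply.

(v)$\Rightarrow$(vi). By (2.5.iii) $\Lambda$ is injective, so (4.1) applies.

(vi)$\Rightarrow$(i). The standard representation has a mean by (7.5) and (4.3). Now use (8.1). $\square$

**8.4. Remark.** Exactness cannot be deleted from (vi). Let $G$ be non-exact, and let $V=\tau$ on $A=\ell^\infty(G)$. Then $V$ is not amenable, and $A\rtimes_VG$ is the usual full crossed product. For an admissible representation $(\pi,v)$ in $B$, the $v_g$ are unitary, and there is an equivariant conditional expectation of $(B,\operatorname{Ad}v)$ onto $\ell^\infty(G)$ [BEW: §4]. It induces a completely positive map on $B\otimes_{\max}C^*(G)=B\rtimes_{\operatorname{Ad}v}G$ which is a left inverse of the amplification. So $V$ has faithful amplifications.

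## 9. Example

Proposition (5.4.i) already shows that [E2: 10.9] fails over every non-amenable group. One could still hope that the regular representation, or the amplification of the GNS representation of a faithful invariant state, is always injective. We now show that neither is.

Let $G$ be non-amenable. Each finite partition of $G$ generates a translation invariant subalgebra of $\ell^\infty(G)$, whose spectrum is a subshift. These subalgebras are directed and have dense union, so one of them has no invariant state. Thus there are a finite set $\Sigma$ and a nonempty closed invariant set $K\subseteq\Sigma^G$ which carries no invariant probability measure. In particular $K$ is null for the uniform product measure.

Let $T=\Sigma^G\times\{\pm1\}^G$, and let $\beta$ be the shift action on $C(T)$. Let $P_h$ be the operator which averages over the sign $\epsilon_h$ at $h$, so that $\beta_gP_h=P_{gh}\beta_g$. Put
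$$A=\big\{a\in C(T):P_1a=a,\ a\text{ is constant on }K\times\{\pm1\}^G\big\},\qquad V_g=P_1\beta_g|_A.$$
Denote the constant value of $a$ over $K$ by $\chi(a)$. Then $\chi$ is a character and $\chi\circ V_g=\chi$.

On $A$ we have $E_g=P_g$, and both identities (2.1) hold. They give the partial group law. If $b\in R_{g^{-1}}$, then $\beta_g(b)$ does not depend on $\epsilon_1$, so $V_g(ab)=V_g(a)V_g(b)$. Moreover $E_g(a)\ge a/2$ for $a\ge0$. Hence $(A,G,V)$ is an interaction group with faithful expectations.

The uniform product measure defines a faithful invariant state. Its GNS space is $H=P_1L^2(T)$, with $v_g=P_1\beta_g$, and the resulting representation $\rho$ is admissible [E2: 11.4 and 11.6].

**9.1. Lemma.** *For $0<t<1$ there is a state $\omega_t$ on $A\rtimes_VG$ such that*
$$\omega_t(w)=\chi(a_0\cdots a_n)\,t^{|\operatorname{supp}w|-1}$$
*for every monomial $w=a_0s_{g_1}\cdots s_{g_n}a_n$.*

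*Proof.* Give $\{0,1\}^G$ the product measure under which each coordinate is 1 with probability $t$. On its $L^2$ space, let $S_g$ be the shift and let $Q_h$ be multiplication by the coordinate at $h$. The operators $Q_1S_gQ_1$ form a \*-partial representation on the range of $Q_1$, with range projections $Q_1Q_g$. Together with $a\mapsto\chi(a)Q_1$ they form a covariant representation. The unit vector $t^{-1/2}Q_1(1)$ gives the stated values.

We must check strong covariance. On $\widehat Z^X$ this representation is a direct sum of multiples of characters $\chi_Y$, for $1\in Y\subseteq X$. Here $\chi_Y(w)=\chi(a_0\cdots a_n)$ if $\operatorname{supp}w\subseteq Y$, and $\chi_Y(w)=0$ otherwise.

For an open neighborhood $O$ of $K$ in $\Sigma^G$, consider the unit vector
$$\eta_O=\|1_O\|_2^{-1}\,1_O\prod_{h\in X\setminus Y}\epsilon_h\ \in H.$$
It is fixed by $e_h$ for $h\in Y$ and annihilated by $e_h$ for $h\in X\setminus Y$. Let $w$ have degree 1 and support in $X$. Each final segment of $w$ carries $\eta_O$ to a vector supported over a translate of $O$. As $O$ shrinks to $K$, the supremum of $|a_j-\chi(a_j)|$ over these finitely many translates tends to zero. By (2.3),
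$$\|\rho(w)\eta_O-\chi_Y(w)\eta_O\|\to0.$$
So $\chi_Y$ is a pointwise limit of vector states of $\rho$, and it annihilates the $X$-redundancies. $\square$

**9.2. Theorem.** *For the interaction group above, neither the regular representation $A\rtimes_VG\to C^*(\mathcal B)$ nor the amplification $\rho\otimes u:A\rtimes_VG\to B(H)\otimes_{\max}C^*(G)$ is injective. Consequently, each of [E2: 10.9, 10.10, 11.7] holds for all interaction groups over a given group if and only if that group is amenable.*

*Proof.* Let $\theta:A\rtimes_VG\to N$ be either map. We first construct, for finite $F\subseteq G$, \*-homomorphisms $\Phi_F:C(\Sigma^G)\to N$ such that

(a) $\Phi_F(f)=\theta\big(f(1-e_F)\big)$ if $f$ is constant on $K$;

(b) $\Phi_F(f)=\Phi_{F'}(f)\,\theta(1-e_F)$ if $F\subseteq F'$;

(c) $\theta(s_g)\,\Phi_F(f)=\Phi_{gF}(\beta_gf)\,\theta(s_g)$.

For the amplification take $\Phi_F(f)=f(1-e_F)\otimes1$, where $f$ acts on $H$ by multiplication.

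For the regular representation consider the map $b\mapsto f\,(b-E_F(b))$. It takes $A$ into $A$, because $b-E_F(b)$ vanishes over $K$. The $P_h$ are $C(\Sigma^G)$-linear. So for $X\supseteq F\cup\{1\}$ this map extends to an operator on $H_X$ of norm at most $\|f\|$, whose adjoint is given by $\bar f$. It defines an element $\Phi_F(f)\in B_1$. The identities (a)–(c) need only be checked on the dense copy of $A$ in $H_X$, for large $X$. There they follow from $E_{F'}E_F=E_{F'}$ and (2.1).

Suppose that $\theta$ is injective, and suppress it from the notation. Extend $\omega_t$ to a state $\psi$ of $N$, and put $m_F=\psi\circ\Phi_F$. By (b) and the Cauchy–Schwarz inequality,
$$\|m_{F'}-m_F\|\le\psi(e_F)^{1/2}=t^{|F\setminus\{1\}|/2}\qquad(F\subseteq F').$$
Since $G$ is infinite, the net $(m_F)$ converges in norm to a positive measure $m^t$. By (a) and (9.1), $m^t(f)=\chi(f)$ whenever $f$ is constant on $K$. So $m^t$ is a probability measure supported on $K$.

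For $g\neq1$ we have $\psi(s_g)=\psi(s_g^*s_g)=t$, and hence $\psi\big((1-s_g)^*(1-s_g)\big)=1-t$. The same holds for $s_g^*$. Applying $\psi$ to (c) and passing to the limit over $F$, we get
$$|m^t(f)-m^t(\beta_gf)|\le2\sqrt{1-t}\;\|f\|.$$
A weak\* cluster point of the $m^t$, as $t\to1$, is therefore an invariant probability measure on $K$. This is a contradiction. $\square$

Each $E_X$ in this example has finite index in the Pimsner–Popa sense, since $E_X(a)\ge2^{-|X|}a$ for $a\geq0$. The stronger finiteness condition of Watatani does make the regular representation faithful, over every group.

**9.3. Proposition.** *Let $(A,G,V)$ be any interaction group. Suppose that for each finite $X$ there are finitely many $b_j\in A$ with $a=\sum_jb_jE_X(b_j^*a)$ for all $a\in A$. Then the regular representation is an isomorphism onto $C^*(\mathcal B)$.*

*Proof.* The hypothesis gives $H_X=A$ for all $X$. Let $\{1,g^{-1}\}\subseteq X$ and $L\in\mathcal L_g(H_X)$. By [E2: 8.8], $L(br)=L(b)V_g(r)$ for $r\in R_X$, so
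$$L(a)=\sum_jL(b_j)\,V_g\big(E_X(b_j^*a)\big).$$
Thus $L$ is the image of $\sum_jL(b_j)s_ge_Xb_j^*\in C_g$. The map $C_g\to B_g$ is isometric by (2.5), so it is onto. Hence $\mathcal C\cong\mathcal B$, and the full cross-sectional algebras agree. $\square$
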